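\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\title[Critical BRWs in general IID environments]{Survival asymptotics for critical branching random walks in general IID environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a branching random walk on $\ZZ^d$ whose sites carry IID offspring laws of mean one. For two possible laws with finite variance, space is known to play no role at leading order. We allow arbitrary laws. Let $S_n$ be the event that generation $n$ is not empty, and let $L$ have the averaged offspring law.

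{\bf (i) Dimension $d\ge2$:} under a very weak moment condition, for almost every environment,
\[
P^\omega(S_n)=v\big((1+o(1))n\big),\qquad v'=-\Psi(v),\quad v(0)=1,
\]
where $\Psi$ is an explicit `screened' average of the branching mechanisms. For $d\ge3$ it suffices that $L(\log\log L)^{2/(d-2)}$ be integrable. The exponent is optimal: with heavier tails the process can survive by a spatial strategy, although it is critical at every site. The annealed threshold is $L(\log L)^{2/(d-2)}$.

\medskip
{\bf (ii) Dimension $d=1$:} for offspring variances with tail index $\beta<1$ and a bound on third moments,
\[
n^{(1+\beta)/(2\beta)}P^\omega(S_n)\ \Longrightarrow\ W,
\]
where $W$ is a nondegenerate random variable.

When $d\ge2$ and $\Psi$ is regularly varying with index above one, we also obtain a Yaglom theorem, and a necessary and sufficient condition for the non-spatial `toy model' to give the right asymptotics. The proofs use the nonlinear equation for the survival probability and martingale concentration.
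\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}
An environment $\omega=(\mathcal L_x)_{x\in\ZZ^d}$ attaches to every site a probability law on $\{0,1,2,\dots\}$. Under $\PP$ these laws are IID, each has mean one, and $\PP(\mathcal L_0=\delta_1)<1$. Given $\omega$, the process $Z=\{Z_n\}_{n\ge0}$ starts from one particle at the origin. In each unit of time, independently, every particle
\begin{enumerate}
\item takes a simple random walk step, and then
\item is replaced by a number of children drawn from the law at its new site.
\end{enumerate}
We write $P^\omega$ for the quenched law, $\mathbf P=\PP\otimes P^\omega$ for the annealed law, and $S_n=\{|Z_n|\ge1\}$. In the critical model of Engl\"ander and Sieben \cite{ES} and Engl\"ander and Peres \cite{EP}, $\mathcal L_x$ equals $\frac12(\delta_0+\delta_2)$ with probability $q$ and $\delta_1$ otherwise.

Let $L$ have the averaged law $\EE\mathcal L_0$. The \emph{toy model} is the Galton--Watson process with this offspring law. Let $\varphi_x$ be the generating function of $\mathcal L_x$, and for $u\in(0,1]$ put
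\[
\psi_x(u)=\varphi_x(1-u)-(1-u),\qquad k_x(u)=\psi_x(u)/u,\qquad \bar k(u)=\EE k_0(u).
\]
We call $\psi_x$ the branching mechanism at $x$. Let $p_m(x,y)$ be the transition probabilities of the walk, and let $g_m=\sum_{i=1}^mp_i(0,0)$.

\begin{defn*}[Screened mechanism]
For $g\ge0$ put
\[
\psi_x^g(u)=\psi_x(w),\quad\text{where $w\in[0,u]$ solves}\quad w+g\psi_x(w)=u .
\]
Set $g(u)=g_\infty$ if $d\ge3$, and $g(u)=\pi^{-1}\log(1/\bar k(u))$ if $d=2$. Then define
\[
\Psi(u)=\EE\,\psi_0^{g(u)}(u),\qquad \rho(u)=\frac{\Psi(u)}u,\qquad \Theta(a)=\int_a^1\frac{du}{\Psi(u)} .
\]
The inverse function $v$ of $\Theta$ solves $v'=-\Psi(v)$, $v(0)=1$.
\end{defn*}

\subsection{Quenched survival; main results}

\begin{thm}[Survival probability in dimension $d\ge2$]\label{main}
\

{\bf (i) Quenched case:} Suppose that, as $z\to\infty$,
\[
\mathbf E[L;\,L>z]=\begin{cases}o\big((\log\log z)^{-2/(d-2)}\big)&\text{if }d\ge3,\\
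o\big((\log z)^{-\gamma}\big)\ \text{ for every }\gamma>0&\text{if }d=2.\end{cases}
\]
Then, for $\PP$-almost every $\omega$,
\begin{equation}\label{main.eq}
P^\omega(S_n)=v\big((1+o(1))n\big).
\end{equation}

{\bf (ii) Annealed case:} If $d\ge3$ and $\mathbf E[L;\,L>z]=o((\log z)^{-2/(d-2)})$, then $\mathbf P(S_n)=v((1+o(1))n)$.
\end{thm}

No regular variation is assumed. The offspring law at a single site may have infinite variance, and so may the averaged law.

The function $\log(1/v)$ is concave and vanishes at zero, so \eqref{main.eq} implies $\log P^\omega(S_n)\sim\log v(n)$. Even this weaker statement can fail just beyond the hypotheses. To show this, let $M_x\ge2$ be IID integers and
\begin{equation}\label{lazy}
\mathcal L_x=\tfrac12\delta_1+\tfrac1{2M_x}\delta_{M_x}+\tfrac12\big(1-\tfrac1{M_x}\big)\delta_0 .
\end{equation}
For $z\ge1$, the tail $\chi(z):=\PP(M_0>z)$ equals $2\,\mathbf E[L;\,L>z]$.

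\begin{thm}[Spatial strategies]\label{sharp}
Consider the environment \eqref{lazy}. For $d\ge3$, let $\ell$ be any positive function decreasing to zero such that $\inf_s\ell(2s)/\ell(s)>0$ and $s^{2/(d-2)}\ell(s)\to\infty$.
\begin{enumerate}
\item[(i)] If $d\ge3$ and $\chi(z)\asymp\ell(\log\log z)$, then almost surely $\log P^\omega(S_n)=o(|\log v(n)|)$.
\item[(ii)] If $d\ge3$ and $\chi(z)\asymp\ell(\log z)$, then $\log\mathbf P(S_n)=o(|\log v(n)|)$.
\item[(iii)] If $d=2$ and $\chi(z)\sim(\log z)^{-\gamma}$ with $\gamma>0$ small enough, then almost surely $P^\omega(S_n)\ge v(n)^{1/2}$ for all large $n$.
\end{enumerate}
\end{thm}

Under regular variation, Theorem \ref{main} takes a more familiar form.

\begin{cor}[Yaglom limit; validity of the toy model]\label{yaglom}
Let $d\ge2$, and let $\rho$ be regularly varying at zero with index $\beta\in(0,1]$.

{\bf (i)} For almost every $\omega$ we have $P^\omega(S_n)\sim v(n)$ and, for all $\theta>0$,
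\[
E^\omega\big[e^{-\theta v(n)|Z_n|}\,\big|\,S_n\big]\longrightarrow1-(1+\theta^{-\beta})^{-1/\beta}.
\]

{\bf (ii)} The survival probability of the toy model is asymptotic to $v(n)$ if and only if
\begin{equation}\label{lindeberg}
\EE\big[k_0(u)\min\{1,\,g(u)k_0(u)\}\big]=o(\bar k(u))\qquad\text{as }u\to0 .
\end{equation}

{\bf (iii)} If $\sigma^2=\operatorname{Var}L<\infty$, then the hypothesis holds with $\beta=1$, and $v(n)\sim2/(\sigma^2n)$.
\end{cor}

On the line there need not be any deterministic equivalent. Fix $\beta\in(0,1)$. Let $\Gamma=\sum_iz_i\delta_{y_i}$, where $(y_i,z_i)$ are the points of a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\beta z^{-1-\beta}\,dy\,dz$. Let $\mathsf p_t$ be the centered normal density with variance $t$. For $\theta>0$ and $K\in\mathbb N$, let $U=U^{\theta,K}$ be the bounded nonnegative continuous solution of
\begin{equation}\label{pde}
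U(t,y)=\theta-\int_0^tds\int_{[-K,K]}\mathsf p_{t-s}(y-z)\,U(s,z)^2\,\Gamma(dz),\qquad t\le1 .
\end{equation}
Put $W^\theta=\lim_{K\to\infty}U^{\theta,K}(1,0)$ and $W=\lim_{\theta\to\infty}W^\theta$. We check in Section \ref{sec.line} that these are well defined.

\begin{thm}[Survival probability in dimension one]\label{line}
Let $d=1$ and $\xi_x=\varphi_x''(1)/2$. Suppose that $\PP(\xi_0>z)\sim z^{-\beta}$ with $\beta\in(0,1)$, and that $\varphi_0'''(1)\le C(1+\xi_0)^2$ for a constant $C$. With $\alpha_n=n^{-(1+\beta)/(2\beta)}$,
\[
P^\omega(S_n)/\alpha_n\Longrightarrow W\quad\text{under }\PP,\qquad \mathbf P(S_n)\sim\alpha_n\,\EE W .
\]
The variable $W$ is strictly positive, integrable and unbounded.
\end{thm}

\begin{example*}
Take the geometric laws given by $1-\varphi_x(1-u)=u/(1+\xi_xu)$, where $\PP(\xi_0>z)\sim z^{-\beta}$ and $0<\beta<1$. Each of these laws has exponential moments. Put
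\[
I(r)=\int_0^1\Big(\frac{(1-y)(1-ry)}y\Big)^\beta dy,\qquad G=1+g_\infty .
\]
The toy model survives with probability $\sim(\beta I(0)n)^{-1/\beta}$. For the spatial model, almost surely,
\begin{equation}\label{ex}
P^\omega(S_n)\sim\begin{cases}\big(\beta I(1-1/G)\,G^{\beta-1}\,n\big)^{-1/\beta}&\text{if }d\ge3,\\[2pt]
\big(\beta I(1)\,(\pi^{-1}\log n)^{\beta-1}\,n\big)^{-1/\beta}&\text{if }d=2,\end{cases}
\end{equation}
and Theorem \ref{line} applies when $d=1$. So the toy model has the wrong constant for $d\ge3$, misses a power of $\log n$ for $d=2$, and has the wrong exponent for $d=1$.
\end{example*}

\begin{rem*}
In the plane, Theorem \ref{sharp} shows only that some logarithmic moment is needed; we do not prove that all of them are. We also do not treat the annealed problem in the plane, or tails exactly of the threshold order.
\end{rem*}

\subsection{Motivation; heuristic interpretation}
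The survival probabilities $s_n$ of the toy model satisfy $s_{n+1}=s_n(1-\bar k(s_n))$. Since $\bar k$ is concave and increasing, with $\bar k(0+)=0$, this gives
\begin{equation}\label{toy}
\int_{s_n}^1\frac{du}{u\bar k(u)}\sim n
\end{equation}
without any moment assumption. Kolmogorov's estimate and its extension by Slack \cite{Sl} are special cases. Thus \eqref{main.eq} has the same form as the general non-spatial result, and the limit law in Corollary \ref{yaglom} is Slack's.

Engl\"ander and Peres \cite{EP} proved that $P^\omega(S_n)\sim2/(qn)$ in their model, as the simulations in \cite{ES} had suggested. They read this as \emph{self-averaging}: the toy model is exact at leading order, and no spatial strategy helps. Chen, Gu and Zhao \cite{CGZ} extended the estimate to any two critical laws with finite variance, and proved the Yaglom theorem conjectured in \cite{EP}. Both papers use a spine decomposition. Our aim is to find how far self-averaging extends, and what replaces it.

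Heavy-tailed media have been studied for catalytic super-Brownian motion. Equation \eqref{pde} belongs to the one-dimensional process of Dawson and Fleischmann \cite{DF}. Its finite time extinction was proved in \cite{DFMu}, and its scaling behavior was studied in \cite{DFMo}. In high dimensions, Fleischmann, M\"orters and Wachtel \cite{FMW} showed that a stable catalyst of index $\beta$ produces hydrodynamic fluctuations of index $1+\beta$, with upper and lower bounds on their Laplace transforms. The same index appears in our Example, where $\Psi$ supplies the exact constant.

The following picture is heuristic and is not used in the proofs. Suppose that a typical particle has chance $u$ of leaving descendants at the final time. A visit to $x$ multiplies this chance by $1-k_x(u)$. A site with rare, huge families therefore acts as a trap.

\medskip
\underline{(i) Screening:} A strong trap depletes its own neighborhood. If the walk returns $g$ times on average, the level $w$ at the trap solves $w=u-g\psi_x(w)$, and the trap absorbs $\psi_x^g(u)$ per unit time. This is a nonlinear form of the capacity correction for diffusion among many small holes \cite{Kac,PV}. In the plane, returns are counted up to the time $1/\rho$ in which the level changes appreciably.

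\medskip
\underline{(ii) Clearings:} In time $1/\rho$ the walk explores a window of side $\rho^{-1/2}$. If strong traps dominate, this window contains about
\[
\mathcal N(\rho)=\rho^{1-d/2}\quad(d\ge3),\qquad \mathcal N(\rho)=\log(1/\rho)\quad(d=2)
\]
of them, so it is atypical with probability $e^{-c\mathcal N}$. A process that survives with probability $e^{-B}$ can afford to search a number of windows polynomial in $B$. Hence quenched averaging needs $\mathcal N\gg\log B$, and annealed averaging needs $\mathcal N\gg B$. Similar transitions are known for a single particle among weak or sparse obstacles \cite{MW,BBH}. The strategy in Theorem \ref{sharp} is the classical one of that theory \cite{Sz}.

\medskip
\underline{(iii) The line:} Here a window contains a bounded number of strong traps, so their positions and strengths remain visible in the limit.

\section{Some preliminary results}

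Constants $c,C$ may change from line to line. They do not depend on the small parameter $\eps$ unless it appears as a subscript. We use the following standard estimates \cite{LL}:
\begin{itemize}
\item $p_m(x,y)\le Cm^{-d/2}$, and $g_m\sim\pi^{-1}\log m$ when $d=2$;
\item $\sum_y|p_m(x,y)-p_m(x',y)|\le C|x-x'|/\sqrt m$ when $x,x'$ have the same parity.
\end{itemize}
We also use Freedman's inequality \cite{Fr}. If a martingale has increments bounded by $b$, and conditional variances summing to at most $V$, then it deviates from its initial value by more than $s$ with probability at most $2\exp\{-s^2/(2V+2bs/3)\}$.

Let $\Pi$ be the transition operator of the walk, and let $f_x(u)=u-\psi_x(u)=1-\varphi_x(1-u)$. For $u:\ZZ^d\to[0,1]$ define
\[
\Phi u(x)=\sum_yp_1(x,y)f_y(u(y)).
\]
We identify a number $a\in(0,1]$ with a constant function. By the branching property,
\[
\Phi^ma(0)=1-E^\omega(1-a)^{|Z_m|},\qquad P^\omega(S_m)=\Phi^m1(0).
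\]

\begin{lem}[Comparison]\label{comp}
For $u,u':\ZZ^d\to[0,1]$ and $\theta\in[0,1]$,
\[
\Phi^mu\le\Pi^mu,\qquad \Phi^mu\le\Phi^mu'+\Pi^m(u-u')_+,\qquad \Phi^m(\theta u)\ge\theta\,\Phi^mu .
\]
In particular $\Phi$ is monotone, and $\Phi^ma/a$ is nonincreasing in both $m$ and $a$.
\end{lem}

\begin{proof}
Each $f_x$ is nondecreasing and concave, with $f_x(0)=0$ and $f_x'(0)=1$. This gives the case $m=1$, and the rest follows by iteration.
\end{proof}

\begin{lem}[Screening]\label{screen}
For $0\le g\le g'$ and $\theta,u\in(0,1]$, writing $k=k_x(u)$,
\begin{gather}
\theta^2\psi_x^g(u)\le\psi_x^g(\theta u)\le\theta\psi_x^g(u),\label{s1}\\
\psi_x^{g'}(u)\le\psi_x^g(u)\le\frac{1+g'}{1+g}\,\psi_x^{g'}(u),\label{s2}\\
\frac k{(1+gk)^2}\le\frac{\psi_x^g(u)}u\le\frac k{1+gk}\le\frac1{1+g}.\label{s3}
\end{gather}
For $d\ge2$, the function $\rho$ is positive, continuous and nondecreasing, and
\begin{equation}\label{s4}
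\rho(\theta u)\ge\theta^2\rho(u),\qquad \frac{\bar k(u)}{1+g(u)}\le\rho(u)\le\bar k(u).
\end{equation}
\end{lem}

\begin{proof}
Since $\mathcal L_x$ has mean one,
\[
k_x(u)=\sum_{i\ge0}\mathcal L_x((i,\infty))\big(1-(1-u)^i\big).
\]
So $k_x$ is nondecreasing, concave and at most one, and $k_x(0+)=0$. The root $w$ increases with $u$, and $u=w(1+gk_x(w))$. Therefore
\[
\frac{\psi_x^g(u)}u=\frac{k_x(w)}{1+gk_x(w)},\qquad \frac{\psi_x^g(u)}{u^2}=\frac{k_x(w)/w}{(1+gk_x(w))^2}.
\]
The first expression is nondecreasing in $u$ and the second is nonincreasing, which is \eqref{s1}. The bounds $kw/u\le k_x(w)\le k$ give \eqref{s3}. As $g$ increases, $w$ decreases, so $\psi_x^g(u)$ decreases while $(1+g)\psi_x^g(u)=u-f_x(w)$ increases. This is \eqref{s2}.

Finally, $\theta\bar k(u)\le\bar k(\theta u)\le\bar k(u)$, so $g(u)\le g(\theta u)\le g(u)+\log(1/\theta)$. Hence $1+g(u)\ge\theta(1+g(\theta u))$, and the claims about $\rho$ follow from \eqref{s1} and \eqref{s2}.
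\end{proof}

From now until Section \ref{sec.line}, $d\ge2$ and $B=B_n=\log(1/v(n))$.

\begin{lem}[A priori bounds]\label{apriori}
We have
\begin{equation}\label{a1}
B\ge\tfrac12\log n-C,\qquad \rho(e^{-B})\le B/n\le2\bar k(e^{-B/2})\to0 .
\end{equation}
For $a\le1/4$ and $\theta\in[1/2,2]$,
\begin{equation}\label{a2}
1/\rho(a)\le C\Theta(a),\qquad |\Theta(\theta a)-\Theta(a)|\le C|\theta-1|\,\Theta(a).
\end{equation}
Under the hypothesis of Theorem \ref{main}(i),
\begin{equation}\label{hyp}
\mathcal N(B/n)/\log B\to\infty .
\end{equation}
Under that of Theorem \ref{main}(ii), $\mathcal N(B/n)/B\to\infty$.
\end{lem}

\begin{proof}
We have $n=\int_0^Bdb/\rho(e^{-b})$. The bound $\rho(u)\ge u^2\rho(1)$ gives the first part of \eqref{a1}. Monotonicity of $\rho$ gives the second, where for the upper bound we integrate only over $[B/2,B]$. By \eqref{s4}, $\rho$ changes by a bounded factor on $[a/2,2a]$. Since $\Theta(a)\ge\int_a^{2a}du/(u\rho(u))$, we obtain \eqref{a2}. Finally,
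\[
\bar k(u)\le\mathbf E[L\min(1,Lu)]\le\sqrt u+\mathbf E[L;\,L>u^{-1/2}].
\]
Inserting this in \eqref{a1} proves the last two claims.
\end{proof}

\section{Further preparation: the loss over one block of time}

Fix $\eps\in(0,10^{-3})$. In this section $a$ is small, and we abbreviate $\rho=\rho(a)$ and $g=g(a)$. Put
\[
u_i=\Phi^ia,\qquad c_i(y)=\psi_y(u_i(y)),\qquad \hat c(y)=\psi_y^g(a).
\]
Since $u_{i+1}=\Pi(u_i-c_i)$,
\begin{equation}\label{duhamel}
u_m=a-\sum_{i<m}\Pi^{m-i}c_i .
\end{equation}
The variables $\hat c(y)$ are IID, have mean $\rho a$, and are at most $a/(1+g)$.

\subsection{The loss at one site}
The following bound holds whatever the environment is at the other sites.

\begin{lem}[Screening bound]\label{flux}
We have $c_i(y)\le\lambda_i\hat c(y)$, where $\lambda_i=\max\{1,(1+g)/(1+g_i)\}$. As $a\to0$, uniformly in $m$ with $\eps/2\le m\rho\le1$,
\begin{equation}\label{slow}
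g_m/g\to1,\qquad \max_{i\ge m/2}\lambda_i\to1,\qquad \frac1m\sum_{i<m}\lambda_i\to1 .
\end{equation}
\end{lem}

\begin{proof}
The sequence $c_i(y)$ is nonincreasing in $i$. Keeping only the site $y$ in \eqref{duhamel}, we get $u_i(y)+g_i\psi_y(u_i(y))\le a$. Hence $c_i(y)\le\psi_y^{g_i}(a)$, and \eqref{s2} gives the first claim.

For $d\ge3$, \eqref{slow} holds because $g_i\uparrow g$. For $d=2$, \eqref{s4} gives $\pi g\sim\log(1/\rho)\sim\log m$. Thus $\lambda_i\to1$ uniformly in $i\ge m/g^2$. The remaining indices contribute at most $(1+g)(1+m/g^2)=o(m)$ to the sum.
\end{proof}

\subsection{Mean and concentration of the loss}
We smooth the loss over $m$ steps by $l$ further steps of the walk, and write
\[
F_a(m,l)=\Pi^l(a-\Phi^ma).
\]

\begin{lem}[Block estimate]\label{block}
There is $c_\eps>0$ such that for all small enough $a$, all $x\in\ZZ^d$, and all $m,l$ with $\eps/2\le m\rho\le2\eps$ and $l\rho\ge\eps^2$,
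\[
\PP\big(|F_a(m,l)(x)-m\rho a|>18\eps^2a\big)\le2e^{-c_\eps\mathcal N(\rho)} .
\]
\end{lem}

\begin{proof}
Write $F=F_a(m,l)(x)$.

\emph{The mean.} Let $\bar u$ and $\bar c$ be the averages of $u_i(0)$ and $c_i(0)$ over $0\le i<m$. By \eqref{duhamel} and stationarity, $\EE F=m\,\EE\bar c$. Lemma \ref{flux} gives $\EE\bar c\le(1+o(1))\rho a$.

For the lower bound, let
\[
H=\frac1m\sum_{j<m}\ \sum_{i<j}\ \sum_{z\ne0}p_{j-i}(0,z)\lambda_i\hat c(z).
\]
This variable is independent of $\mathcal L_0$, and $\EE H\le2m\rho a\le4\eps a$. By \eqref{duhamel}, Lemma \ref{flux} and the convexity of $\psi_0$,
\[
\bar u\ge a-H-g_m\bar c,\qquad \bar c\ge\psi_0(\bar u).
\]
It follows that $\bar c\ge\psi_0^{g_m}((a-H)_+)$. Indeed, suppose that $H<a$, and let $w+g_m\psi_0(w)=a-H$. If $\bar c<\psi_0(w)$, the first inequality gives $\bar u\ge w$, which contradicts the second. By \eqref{s1} we conclude that $\bar c\ge(1-2H/a)\psi_0^{g_m}(a)$. Independence, \eqref{s2} and \eqref{slow} now give $\EE\bar c\ge(1-8\eps-o(1))\rho a$. Altogether, for small $a$,
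\[
|\EE F-m\rho a|\le17\eps^2a .
\]

\emph{Concentration.} Fix a site $y$. Let $u_i'$ and $F'$ correspond to the environment in which $\mathcal L_y$ is replaced by $\delta_1$. Each $f_z$ is nondecreasing and $1$-Lipschitz, so
\[
0\le u'_{i+1}-u_{i+1}\le\Pi\big(u_i'-u_i+c_i(y)\mathbb I_{\{y\}}\big).
\]
By Lemma \ref{flux},
\[
0\le F-F'\le D_y:=\hat c(y)\sum_{i<m}\lambda_i\,p_{l+m-i}(x,y).
\]
Here $D_y$ depends only on $\mathcal L_y$, and $F'$ does not depend on $\mathcal L_y$. Moreover
\[
D_y\le b:=\frac{Cml^{-d/2}a}{1+g}\le\frac{C_\eps a}{\mathcal N(\rho)},\qquad \sum_y\EE D_y\le2m\rho a\le a .
\]
Reveal, one at a time, the finitely many laws on which $F$ depends. At the step for $y$, the Doob martingale of $F$ has the same increment as that of $F-F'$. This increment is bounded by $b$, and its conditional variance is at most $\EE D_y^2\le b\,\EE D_y$. Freedman's inequality with $V=ab$ and $s=\eps^2a$ completes the proof.
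\end{proof}

\subsection{The starting point}
Without smoothing, a nearby trap can cause a large loss. Almost surely this does not happen at the origin once $a$ is small.

\begin{lem}[Loss at the origin]\label{origin}
Almost surely, for all small enough $a$ and all $m\le2\eps/\rho(a)$, we have $\Phi^ma(0)\ge(1-12\eps)a$.
\end{lem}

\begin{proof}
For large $j$, choose $b_j$ with $\rho(b_j)=2^{-j}$. By Lemma \ref{comp}, all $a\in[b_{j+1},b_j]$ are covered by the single case $a=b_j$, $m=\lceil4\eps2^j\rceil$. In that case
\[
a-\Phi^ma(0)\le\sum_{l=1}^m\lambda_{m-l}\,\Pi^l\hat c(0).
\]
The terms with $l\le m/j^2$ have total mean at most $C\eps a/j^2$. So their sum exceeds $\eps a$ with probability at most $C/j^2$.

Group the remaining terms by site. This gives independent nonnegative variables with total mean at most $10\eps a$. By \eqref{slow}, each of them is at most
\[
\frac{Ca}{1+g}\Big(\sum_{m/j^2<l\le m/2}l^{-d/2}+m^{1-d/2}\Big)\le C_\eps a\,\frac{\log j}j .
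\]
Here we used $g\asymp j$ for $d=2$; for $d\ge3$ the bracket is exponentially small in $j$. By Freedman's inequality, the sum of these variables exceeds $11\eps a$ with probability at most $2\exp(-c_\eps j/\log j)$. Both bounds are summable in $j$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{yaglom}}

We prove a statement that is uniform in the initial value.

\begin{prop}[Uniform time change]\label{uniform}
If \eqref{hyp} holds, then almost surely
\[
\sup\big\{|\Theta(\Phi^ma(0))-\Theta(a)-m|:\ a\in(0,1],\ m\ge0,\ \Theta(a)+m\le n\big\}=o(n).
\]
\end{prop}

\begin{proof}
Fix a small $\eps$, and let $n$ be a large power of two. It suffices to prove that almost surely, for all large such $n$,
\begin{equation}\label{goal}
|\Theta(\Phi^ma(0))-\Theta(a)-m|\le C\eps n\quad\text{whenever }\Theta(a)+m\le n/2 .
\end{equation}

\emph{Step 1: levels and blocks.} Put $a_j=e^{-\eps j}$ and $\rho_j=\rho(a_j)$. Let $J$ be the last index with $\Theta(a_J)\le n$, and let $j_0$ be the first index with $\rho_{j_0}\le B/(\eps n)$. By \eqref{s4} and \eqref{a1},
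\[
j_0\le J\le B/\eps,\qquad \rho_{j_0}\ge B/(2\eps n),\qquad a_{j_0}\to0\ \text{ as }n\to\infty .
\]
For $j\ge j_0$ define
\[
m_j^\pm=\Big\lceil\frac{\eps\pm100\eps^2}{\rho_j}\Big\rceil,\qquad \tau_j=\Big\lceil\frac{\eps^2}{\rho_j}\Big\rceil,\qquad N_j^\pm=m_j^\pm+\tau_j .
\]
By \eqref{s4} and \eqref{a2}, for $j_0\le j\le J$,
\begin{equation}\label{t1}
N_j^\pm=(1+O(\eps))\big(\Theta(a_{j+1})-\Theta(a_j)\big)=O(\eps n).
\end{equation}
Also,
\begin{equation}\label{t2}
\Theta(a_{j_0})+j_0N_{j_0}^+\le CB/\rho_{j_0}=O(\eps n).
\end{equation}

\emph{Step 2: the good event.} Let $\Lambda=\{x:|x|_\infty\le4\sqrt{nB}\}$. Let $\mathcal G_n$ be the event that
\begin{equation}\label{good}
|F_{a_j}(m,l)-m\rho_ja_j|\le20\eps^2a_j\quad\text{on }\Lambda
\end{equation}
for all $j_0\le j\le J$ and for the four pairs
\[
(m,l)=(m_j^+,\tau_j),\quad(m_j^-,\tau_j),\quad(N_j^-,N_{j+1}^-),\quad(m_j^-,N_{j+1}^-+\tau_j).
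\]
In each pair $l\ge\tau_j\ge\eps^3n/B$. Since $0\le a_j-\Phi^ma_j\le a_j$, the function $F_{a_j}(m,l)$ varies by at most $\eps^2a_j$ between sites of equal parity at distance at most $c\eps^2\sqrt{\tau_j}$. It is therefore enough to apply Lemma \ref{block} on a net of at most $C_\eps B^d$ sites. We obtain
\begin{equation}\label{bad}
\PP(\mathcal G_n^c)\le C_\eps B^{d+1}\exp\{-c_\eps\mathcal N(B/n)\}.
\end{equation}
By \eqref{hyp} and \eqref{a1}, this is eventually at most $B^{-2}\le C(\log n)^{-2}$, which is summable along powers of two. So almost surely $\mathcal G_n$ holds for all large $n$, and we assume it from now on.

Let $h_s(x)$ be the probability that the walk started at $x$ is outside $\Lambda$ at some time in $[0,s]$. Then $h_s=1$ off $\Lambda$, and $\Pi^Nh_s\le h_{s+N}$. All times used below are at most $2n$, and
\[
h_{2n}(0)\le2de^{-4B}\le\eps a_J .
\]

\emph{Step 3: upper bound.} By Lemma \ref{comp} and \eqref{good}, on $\Lambda$,
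\[
\Phi^{N_j^+}a_j\le a_j-F_{a_j}(m_j^+,\tau_j)\le(1-\eps)a_j\le a_{j+1}.
\]
By Lemma \ref{comp} again, if $u\le a_j+h_s$ everywhere, then $\Phi^{N_j^+}u\le a_{j+1}+h_{s+N_j^+}$ everywhere; off $\Lambda$ this is trivial.

For $j<j_0$ we reuse the block of level $j_0$. On $\Lambda$,
\[
\Phi^{N_{j_0}^+}a_j\le\frac{a_j}{a_{j_0}}\,\Phi^{N_{j_0}^+}a_{j_0}\le a_{j+1},
\]
so the same implication holds with $N^+_{j_0}$ in place of $N_j^+$. By induction, for $j_0\le i\le j\le J$,
\begin{equation}\label{up}
\begin{aligned}
\Phi^ma_i(0)&\le(1+\eps)a_j&&\text{if }m\ge N_i^++\dots+N_{j-1}^+,\\
\Phi^m1(0)&\le(1+\eps)a_j&&\text{if }m\ge j_0N_{j_0}^++N_{j_0}^++\dots+N_{j-1}^+ .
\end{aligned}
\end{equation}

\emph{Step 4: lower bound.} A constant lower bound is not preserved, because the solution dips near traps. We carry the dips as an error term, which is smoothed out during the next block. Fix $i\ge j_0$, put $e_i=0$, and for $j\ge i$ put
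\[
e_{j+1}=\Pi^{\tau_j}\Phi^{m_j^-}a_j-\Phi^{N_j^-}a_j\ \ge0 .
\]
Then
\[
\Pi^{N_{j+1}^-}e_{j+1}=F_{a_j}(N_j^-,N_{j+1}^-)-F_{a_j}(m_j^-,N_{j+1}^-+\tau_j).
\]
So \eqref{good} gives, on $\Lambda$,
\begin{equation}\label{dips}
\Pi^{N_j^-}e_j\le50\eps^2a_j,\qquad \Pi^{\tau_j}\Phi^{m_j^-}a_j\ge(1-\eps+79\eps^2)a_j .
\end{equation}
Let $s_j=N_i^-+\dots+N_{j-1}^-$. We claim that, for $i\le j\le J$,
\[
\Phi^{s_j}a_i\ge a_j-e_j-h_{s_j}\quad\text{everywhere}.
\]
This is clear for $j=i$. If it holds for $j$, then Lemma \ref{comp} gives
\begin{align*}
\Phi^{s_{j+1}}a_i&\ge\Phi^{N_j^-}a_j-\Pi^{N_j^-}(e_j+h_{s_j})\\
&\ge\Pi^{\tau_j}\Phi^{m_j^-}a_j-\Pi^{N_j^-}e_j-e_{j+1}-h_{s_{j+1}} .
\end{align*}
On $\Lambda$, the first two terms add up to at least $(1-\eps+29\eps^2)a_j\ge a_{j+1}$, by \eqref{dips}. Off $\Lambda$ the claim is trivial. This completes the induction.

By Lemma \ref{origin}, almost surely for large $n$,
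\[
e_{j+1}(0)\le a_j-\Phi^{N_j^-}a_j(0)\le12\eps a_j .
\]
Hence, for $j_0\le i\le j\le J$,
\begin{equation}\label{low}
\Phi^ma_i(0)\ge(1-C\eps)a_j\qquad\text{if }m\le N_i^-+\dots+N_{j-1}^- .
\end{equation}

\emph{Step 5: conclusion.} Let $\Theta(a)+m\le n/2$.

To bound $\Phi^ma(0)$ from above, replace $a$ by the smallest level $a_i\ge a$ if $a\le a_{j_0}$, and by $1$ otherwise. Then take the largest $j$ allowed in \eqref{up}. If there is none, then $\Theta(a)+m=O(\eps n)$, and the trivial bound $\Phi^ma(0)\le1$ suffices.

To bound it from below, replace $a$ by the largest level $a_i\le a$ with $i\ge j_0$, and take the smallest $j$ allowed in \eqref{low}.

In both cases \eqref{t1} and \eqref{t2} give $\Theta(a_j)=\Theta(a)+m+O(\eps n)$; in particular $j<J$. By \eqref{a2}, a factor $1+O(\eps)$ in front of $a_j$ changes $\Theta$ by $O(\eps n)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
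Part (i) is the case $a=1$ of Proposition \ref{uniform}, by Lemma \ref{apriori}.

In part (ii), the hypothesis of (i) also holds. So $\mathbf P(S_m)\ge(1-o(1))v((1+\eps)m)$ for every $\eps>0$. For the upper bound, let $n$ be a power of two with $n/4\le m\le n/2$. The upper bound in Steps 3 and 5 used only the event $\mathcal G_n$, so
\[
\mathbf P(S_m)\le v(m-C\eps n)+\PP(\mathcal G_n^c).
\]
Now $\mathcal N(B/n)/B\to\infty$, so \eqref{bad} gives $\PP(\mathcal G_n^c)\le v(n)^2$ for large $n$. Thus $\mathbf P(S_m)\le(1+o(1))v(m-C\eps n)$. By \eqref{a2}, and since $\eps$ is arbitrary, $\Theta(\mathbf P(S_m))\sim m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{yaglom}]
(i) By \eqref{s4}, $\bar k(u)\le u^{\beta/2}$ for small $u$, so \eqref{hyp} follows from \eqref{a1}. By Karamata's theorem \cite{BGT}, $\Theta(a)\sim1/(\beta\rho(a))$. Hence $v$ is regularly varying with index $-1/\beta$, and Proposition \ref{uniform} gives $P^\omega(S_n)\sim v(n)$. For $a=1-e^{-\theta v(n)}$ we have $\Theta(a)\sim\theta^{-\beta}n$. The same proposition gives
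\[
E^\omega\big[1-e^{-\theta v(n)|Z_n|}\big]=\Phi^na(0)\sim(1+\theta^{-\beta})^{-1/\beta}v(n).
\]
Now divide by $P^\omega(S_n)$.

(ii) By \eqref{s3}, the difference $k_0-\psi_0^g/u$ lies between $\frac12k_0\min(1,gk_0)$ and $2k_0\min(1,gk_0)$. So \eqref{lindeberg} is equivalent to $\rho\sim\bar k$. If $\rho\sim\bar k$, then \eqref{toy} gives $s_n\sim v(n)$. Conversely, if $s_n\sim v(n)$, then \eqref{toy} gives $\int_a^1du/(u\bar k(u))\sim\Theta(a)$ as $a\to0$. The monotone density theorem \cite{BGT} then yields $\bar k\sim\rho$.

(iii) With $\xi_0=\varphi_0''(1)/2$, we have $k_0(u)/u\uparrow\xi_0$ as $u\downarrow0$, and $\EE\xi_0=\sigma^2/2$. Since $ug(u)\to0$, dominated convergence gives \eqref{lindeberg}. Hence $\rho(u)\sim\bar k(u)\sim\sigma^2u/2$.
\end{proof}

\begin{proof}[Proof of \eqref{ex}]
Let $G=1+g(u)$ and $r=1-1/G$. For the geometric laws, $k_0(w)=\xi_0w/(1+\xi_0w)$. Eliminating $w$ shows that $y=G\psi_0^{g(u)}(u)/u\in[0,1)$ solves
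\[
G\xi_0u=\frac y{(1-y)(1-ry)} .
\]
The right side increases with $y$. Since $Gu\to0$, dominated convergence gives
\[
\rho(u)=\frac1G\int_0^1\PP\Big(\xi_0>\frac y{Gu(1-y)(1-ry)}\Big)dy\sim G^{\beta-1}I(r)\,u^\beta .
\]
Now use $\beta n\rho(v(n))\to1$. For $d=2$ and $u=v(n)$, we have $r\to1$ and $G\sim\pi^{-1}\log n$. The toy model corresponds to $G=1$.
\end{proof}

\section{Proof of Theorem \ref{sharp} --- spatial strategies}

Fix $\delta\in(0,1)$ and let $r=\lceil(n/(\delta B))^{1/2}\rceil$, which tends to infinity. Call the cube $z+[-r,r]^d$ a \emph{clearing} if $M_x\le e^{\delta B}$ at all of its sites.

Suppose that there is such a clearing. At every site a particle has exactly one child with probability $1/2$. So some particle reaches $z$ at time $|z|_1$ with probability at least $(4d)^{-|z|_1}$. Let $N$ count its descendants $n$ steps later whose ancestral lines stay in the clearing during these steps. The mean of $N$ is the confinement probability of the walk, so $E^\omega N\ge ce^{-Cn/r^2}$.

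To bound the second moment, sort pairs of particles by the generation in which they split. In the clearing $\varphi_x''(1)\le e^{\delta B}$, and each particle has at most one counted descendant on average. Hence $E^\omega N^2\le(1+ne^{\delta B})E^\omega N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{clearing}
\log P^\omega(S_n)\ge-C_0\big(|z|_1+\delta B+\log n\big),
\end{equation}
where $C_0$ depends only on $d$.

It remains to find a clearing. A given cube is one with probability $e^{-\kappa}$, where
\[
\kappa\le C\big(n/(\delta B)\big)^{d/2}\chi(e^{\delta B}).
\]
For the laws \eqref{lazy}, $k_x(u)\ge1/4$ when $M_xu\ge2$. So $\bar k(e^{-B})\ge\frac14\chi(2e^B)$, and by \eqref{s4} and \eqref{a1},
\begin{equation}\label{nB}
\frac nB\le\frac{4\big(1+g(e^{-B})\big)}{\chi(2e^B)} .
\end{equation}
In all three cases this shows that $B$ is at least a positive power of $n$. In particular $\log n=o(B)$.

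\medskip
(ii) Here \eqref{nB} gives $\kappa\le C_\delta\,\ell(B)^{1-d/2}=o(B)$. Taking $z=0$ in \eqref{clearing}, we get $\log\mathbf P(S_n)\ge-C_0\delta B-o(B)$. Let $\delta\to0$.

\medskip
(i) Here $\kappa\le C_\delta\,\ell(\log B)^{1-d/2}=o(\log B)$ and $r=B^{o(1)}$. For large $n$ there are at least $B^{1/2}$ disjoint cubes with centers within distance $B^{1/2}$ of the origin. Each is a clearing with probability at least $B^{-1/4}$, independently of the others. So none is a clearing with probability at most $\exp(-B^{1/4})$, which is summable in $n$. By the Borel--Cantelli lemma and \eqref{clearing}, almost surely $\log P^\omega(S_n)\ge-C_0\delta B-o(B)$. Let $\delta\to0$.

\medskip
(iii) Let $\gamma\le1/4$. For large $n$ we have $1+g(e^{-B})\le\gamma\log B$, so \eqref{nB} gives $n/B\le5\gamma B^\gamma\log B$. Therefore $\kappa\le C\gamma\delta^{-2}\log B$, with $C$ an absolute constant. First choose $\delta$ with $C_0\delta<1/2$, and then choose $\gamma$ with $C\gamma\delta^{-2}\le1/4$. Since $r^2\le B^{1/4+o(1)}$, the argument in (i) applies. It gives $\log P^\omega(S_n)\ge-B/2$ for all large $n$. \qed

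\section{Proof of Theorem \ref{line} --- dimension one}\label{sec.line}

By Taylor's formula and the assumption on third moments,
\begin{equation}\label{taylor}
0\le\xi_xu^2-\psi_x(u)\le C(1+\xi_x)^2u^3 .
\end{equation}
Put $X_n=\Phi^n1(0)/\alpha_n$ and $X_n^\theta=\Phi^n(\theta\alpha_n)(0)/\alpha_n$. We first find the limit of $X_n^\theta$, and then show that $X_n$ is close to $X_n^\theta$ for large $\theta$.

\begin{lem}[Small initial values]\label{small}
For each $\theta>0$, $X_n^\theta\Longrightarrow W^\theta$.
\end{lem}

\begin{proof}
By the classical stable limit theorem, the measures
\[
\Gamma_n=n^{-1/(2\beta)}\sum_x\xi_x\delta_{x/\sqrt n}
\]
converge in law to $\Gamma$ in the vague topology. By Skorokhod's representation we may assume that the convergence is almost sure. Almost surely $\Gamma$ has no atom at an integer.

Replace $\mathcal L_x$ by $\delta_1$ for $|x|>K\sqrt n$. An induction on the number of steps shows that this increases $X_n^\theta$ by at most $\theta$ times the probability that the walk leaves $[-K\sqrt n,K\sqrt n]$ by time $n$. This is at most $2\theta e^{-K^2/2}$, so it suffices to treat the truncated environment.

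In that environment let $U_n(m,x)=\Phi^m(\theta\alpha_n)(x)/\alpha_n\in[0,\theta]$. By \eqref{duhamel} and \eqref{taylor}, uniformly in $x$ and in $m\le n$,
\[
U_n(m,x)=\theta-\frac1{\sqrt n}\sum_{l=1}^m\int_{[-K,K]}p_l(x,z\sqrt n)\,U_n(m-l,z\sqrt n)^2\,\Gamma_n(dz)+o(1).
\]
Indeed, the cubic terms contribute at most
\[
C\theta^3\sqrt n\,\alpha_n^2\sum_{|x|\le K\sqrt n}(1+\xi_x)^2=O(n^{-1/2}).
\]

The terms with $l\le\delta n$ contribute $O(\sqrt\delta)$. In the other terms we may replace $p_l$ by $(p_l+p_{l+1})/2$ at a cost of $o(1)$. This follows by summation by parts, since $U_n$ is bounded and monotone in time. By the local limit theorem, $\sqrt n\,(p_l+p_{l+1})/2$ may then be replaced by the Gaussian kernel at time $l/n$.

So, in the variables $(m/n,x/\sqrt n)$, the functions $U_n$ are uniformly within $O(\sqrt\delta)+o(1)$ of an equicontinuous family, for every $\delta>0$. Hence every subsequence has a further subsequence converging locally uniformly, and every limit is a continuous solution of \eqref{pde}.

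For two bounded solutions, the supremum $\Delta(t)$ of their difference at time $t$ satisfies $\Delta(t)\le C\int_0^t(t-s)^{-1/2}\Delta(s)\,ds$. Thus $\Delta=0$. So $U^{\theta,K}$ exists, is unique, and is the limit of $U_n$. Like $U_n$, it is nonincreasing in $K$ and nondecreasing in $\theta$. This shows that $W^\theta$ and $W$ are well defined, and proves the lemma.
\end{proof}

\begin{lem}[Second moment]\label{second}
We have $\EE[(\Phi^m1(0))^2]\le C\alpha_m^2$ for all $m\ge1$.
\end{lem}

\begin{proof}
For $b\in(0,1]$, let $\mathsf K_bu=\Pi((1-k_\cdot(b))u)$ be the transition operator of the walk killed with probability $k_x(b)$ at each visit to $x$. For $u\ge b$, concavity gives $f_x(u)-b\le(1-k_x(b))(u-b)$. Therefore $(\Phi u-b)_+\le\mathsf K_b(u-b)_+$, and
\begin{equation}\label{linear}
\Phi^su\le b+\mathsf K_b^su .
\end{equation}

Let $R=b^{-\beta/(1+\beta)}$, $r\ge1$ and $s=\lceil rR^2\rceil$. We claim that, for every $M$,
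\begin{equation}\label{kill}
\EE\,\mathsf K_b^s1(0)\le C_Mr^{-M}.
\end{equation}
With probability at least $c/R$ we have $\xi_x\ge1/(bR)\ge1$. In that case, applying \eqref{taylor} at $u=c/(\xi_xR)\le b$ shows that $k_x(b)\ge c'/R$. Let $l(x)$ be the number of visits of the walk to $x$ at times $1,\dots,s$. By the independence of the sites,
\[
\EE\,\mathsf K_b^s1(0)\le E\exp\Big\{-\frac cR\sum_x\min\big(1,l(x)/R\big)\Big\}.
\]
If at least half of the time is spent at sites with $l(x)\le r^{3/4}R$, the exponent is at most $-cr^{1/4}$. On the other hand, for every integer $j\ge1$, the Markov property gives
\[
E\sum_xl(x)^{j+1}\le(j+1)!\,s(1+g_s)^j\le C_js^{1+j/2}.
\]
So the sites with $l(x)>r^{3/4}R$ take up more than half of the time with probability at most $C_jr^{-j/4}$. This proves \eqref{kill}.

Now fix $J$, and for $j\le J$ let
\[
b_j=2^{-j},\qquad R_j=b_j^{-\beta/(1+\beta)},\qquad r_j=R_J/R_j,\qquad s_j=\lceil r_jR_j^2\rceil .
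\]
The total time $s=s_1+\dots+s_J$ is at most $CR_J^2$. Applying \eqref{linear} at the levels $b_1,\dots,b_J$ in turn, and using $\mathsf K_b\le\Pi$,
\[
\Phi^s1\le b_J+\sum_{j=1}^Jb_{j-1}\,\Pi^{s_{j+1}+\dots+s_J}\,\mathsf K_{b_j}^{s_j}1 .
\]
Take the $L^2(\PP)$ norm at the origin. By stationarity, the bound $\mathsf K_b^s1\le1$ and \eqref{kill}, this norm is at most
\[
b_J+C_M\sum_{j\le J}b_{j-1}r_j^{-M/2}\le Cb_J
\]
when $M$ is large. Since $b_J=R_J^{-(1+\beta)/\beta}$ and $\Phi^m1$ is nonincreasing in $m$, the lemma follows.
\end{proof}

We can now complete the proof. Since $X_n^\theta\le\theta$, Lemma \ref{small} gives $\EE X_n^\theta\to\EE W^\theta$. Since $X_n^\theta\le X_n$, Lemma \ref{second} and monotone convergence give $\EE W<\infty$.

Let $m=\lfloor\delta n\rfloor$ and $n'=n-m$. By Lemma \ref{comp},
\[
\Phi^n1\le\Phi^{n'}(\theta\alpha_{n'})+\Pi^{n'}\big(\Phi^m1-\theta\alpha_{n'}\big)_+ .
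\]
By stationarity and Lemma \ref{second}, it follows that
\[
\EE X_n\le\frac{\alpha_{n'}}{\alpha_n}\,\EE X_{n'}^\theta+\frac{C\alpha_m^2}{\theta\,\alpha_{n'}\alpha_n}.
\]
Letting $n\to\infty$, then $\theta\to\infty$, and then $\delta\to0$, we get $\limsup\EE X_n\le\EE W$. Consequently
\[
\limsup_{n\to\infty}\EE|X_n-X_n^\theta|\le\EE W-\EE W^\theta,
\]
and the right side tends to zero as $\theta\to\infty$. With Lemma \ref{small}, this proves $X_n\Longrightarrow W$ and $\EE X_n\to\EE W$.

Finally, \eqref{pde} gives $W\ge\theta-\theta^2Y$ for all $\theta$, where
\[
Y=\int_0^1ds\int\mathsf p_s(z)\,\Gamma(dz).
\]
Hence $W\ge1/(4Y)$. The variable $Y$ has a one-sided $\beta$-stable law, so it is finite and its support is $[0,\infty)$. Therefore $W$ is strictly positive and unbounded. \qed

\begin{thebibliography}{99}

\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, Brownian survival among Poissonian traps with random shapes at critical intensity, \emph{Probab. Theory Related Fields} 132 (2005), 163--202.

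\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CGZ} X. Chen, C. Gu and Z. Zhao, Branching random walk in random environment, arXiv:2608.13084 (2026).

\bibitem{DF} D. A. Dawson and K. Fleischmann, Critical branching in a highly fluctuating random medium, \emph{Probab. Theory Related Fields} 90 (1991), 241--274.

\bibitem{DFMo} D. A. Dawson, K. Fleischmann and P. M\"orters, Strong clumping of super-Brownian motion in a stable catalytic medium, \emph{Ann. Probab.} 30 (2002), 1990--2045.

\bibitem{DFMu} D. A. Dawson, K. Fleischmann and C. Mueller, Finite time extinction of superprocesses with catalysts, \emph{Ann. Probab.} 28 (2000), 603--642.

\bibitem{EP} J. Engl\"ander and Y. Peres, Survival asymptotics for branching random walks in IID environments, \emph{Electron. Commun. Probab.} 22 (2017), paper no.~29.

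\bibitem{ES} J. Engl\"ander and N. Sieben, Critical branching random walk in an IID environment, \emph{Monte Carlo Methods Appl.} 17 (2011), 169--193.

\bibitem{FMW} K. Fleischmann, P. M\"orters and V. Wachtel, Hydrodynamic limit fluctuations of super-Brownian motion with a stable catalyst, \emph{Electron. J. Probab.} 11 (2006), 723--767.

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{Kac} M. Kac, Probabilistic methods in some problems of scattering theory, \emph{Rocky Mountain J. Math.} 4 (1974), 511--537.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{MW} F. Merkl and M. V. W\"uthrich, Phase transition of the principal Dirichlet eigenvalue in a scaled Poissonian potential, \emph{Probab. Theory Related Fields} 119 (2001), 475--507.

\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan, Diffusion in regions with many small holes, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 25, Springer, 1980, 190--206.

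\bibitem{Sl} R. S. Slack, A branching process with mean one and possibly infinite variance, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 139--145.

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\end{thebibliography}

\end{document}
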